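\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\Hi}{\mathcal H}
\newcommand{\FF}{\mathbb F}
\newcommand{\R}{\mathbb R}
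\newcommand{\dG}{\widehat G}
\newcommand{\dX}{\widehat{G/H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}

\begin{document}
\title[Mansfield's imprimitivity for arbitrary coactions and subgroups]{Mansfield's imprimitivity and twisted Landstad duality for arbitrary coactions and closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Mansfield's Imprimitivity Theorem, with an explicit norm, for every nondegenerate coaction of a locally compact group $G$ and every closed subgroup $H$. The crossed product by $G/H$ is defined by a universal property. We show that the reduced form of the theorem holds for all normal coactions if and only if $G/H$ carries an $H$-invariant mean concentrated at the identity coset. For Lie groups this means that the linear isotropy group has amenable closure. We also extend twisted Landstad duality to non-normal subgroups, and we construct a degenerate full coaction for which imprimitivity fails.
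\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to remove the restrictions on the coaction and on the subgroup from the two main theorems of Buss and Echterhoff in \cite{BE3}, and to find the exact class of subgroups for which their reduced imprimitivity theorem remains true.

Let $(B,\delta)$ be a coaction of a locally compact group $G$, and let $A=B\rtimes_\delta\dG$ carry the dual action. Mansfield \cite{Man} found a Morita equivalence between $B\rtimes_{\delta|}\widehat{G/N}$ and $A\rtimes N$ for amenable closed normal subgroups $N$. Kaliszewski and Quigg removed amenability, first for normal coactions \cite{KQ1} and then for maximal ones \cite{KQ2}. Buss and Echterhoff derived both cases from isomorphisms with generalized fixed-point algebras \cite[Theorem~4.1]{BE3}:
\begin{equation}\label{eq:BE}
B\rtimes_{\delta|}\widehat{G/N}\cong A^N_u\quad(\delta\text{ maximal}),\qquad
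B\rtimes_{\delta|}\widehat{G/N}\cong A^N_r\quad(\delta\text{ normal}).
\end{equation}

If $H$ is a closed subgroup which is not normal, there is no restricted coaction. One substitute for the left-hand side is a concrete subalgebra of $\M(A)$, the reduced crossed product of \cite{EKR}. An Huef and Raeburn \cite{aHR} proved that it is Morita equivalent to $A\rtimes_rH$; see \cite{Vaes} for quantum groups. Full crossed products by $G/H$ were constructed for dual coactions in \cite{EKR} and for maximal coactions of discrete groups in \cite{EQ}. In general, \cite{BE3} takes $A^H_u$ as the \emph{definition} of the full crossed product. This gives no description of its representations in terms of $B$ and $G/H$, and the algebra depends only on the maximalization of $\delta$.

We define $B\rtimes_\delta\dX$ as the universal algebra for covariant pairs of representations of $B$ and $C_0(G/H)$. Covariance is a braided commutation relation of the kind studied by Roy and Timmermann \cite{RT}, and it is the usual condition when $H$ is normal. Every coaction determines a norm $\mu$ on $C_c(G,A)$ through Katayama duality, $A\rtimes_\mu G\cong B\otimes\K(L^2G)$. On $C_c(H,A)$ we consider
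\begin{equation}\label{eq:muH}
\|f\|_{\mu_H}:=\sup\{\|\theta(f)\| : \Ind_H^G\theta\text{ factors through }A\rtimes_\mu G\},
\end{equation}
where $\theta$ runs through the representations of $A\rtimes H$. We prove the following.

\begin{enumerate}
\item For every coaction and every closed subgroup there is a canonical isomorphism
\[
B\rtimes_\delta\dX\cong A^H_{\mu_H},
\]
so $B\rtimes_\delta\dX$ is Morita equivalent to $A\rtimes_{\mu_H}H$ (Theorem~\ref{thm:Mansfield}). In particular, the first isomorphism in \eqref{eq:BE} holds for all closed subgroups.

\item The second isomorphism in \eqref{eq:BE} holds for $H$ and all normal coactions \emph{if and only if} evaluation at $eH$ extends to an $H$-invariant state of $L^\infty(G/H)$ (Theorem~\ref{thm:dichotomy}). The same condition is necessary and sufficient for $\mu_H$ to be, for all coactions, the norm inherited from $\M(A\rtimes_\mu G)$. It holds for normal, open and amenable subgroups. If $G$ is a Lie group, it holds exactly when the image of $H$ in $\mathrm{GL}(\mathfrak g/\mathfrak h)$ has amenable closure (Proposition~\ref{prop:Lie}).

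\item Twisted Landstad duality holds for every closed subgroup: coactions twisted over $G/H$ are classified by weak $G\rtimes H$-algebras with a suitable crossed-product norm (Theorem~\ref{thm:Landstad}).
\end{enumerate}

The hardest step is the necessity in (2). We use coactions on reduced free group algebras to derive a norm inequality for weighted translations on $G/H$, and we show that the inequality fails when there is no invariant mean.

The only hypothesis left in (1) is the customary nondegeneracy of coactions. It has been expected to be automatic (see \cite{KQ3}). Example~\ref{ex:degenerate} shows that for full coactions it is not, and that (1) fails without it.

After the preliminaries in \S\ref{sec:prel}, we introduce covariant representations in \S\ref{sec:cov}. The three results above are proved in \S\ref{sec:Mansfield}, \S\ref{sec:amen} and \S\ref{sec:Landstad}, respectively.

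\section{Preliminaries}\label{sec:prel}

Throughout, $H$ is a closed subgroup of a locally compact group $G$. We put $X=G/H$, $x_0=eH$ and $(s\cdot f)(x)=f(s^{-1}x)$. Square brackets denote closed linear spans, and tensor products of $C^*$-algebras are minimal. Representations and homomorphisms into multiplier algebras are nondegenerate. We write $\K=\K(L^2G)$, we let $\lambda,\rho$ be the regular representations, and $M$ stands for multiplication operators.

Fix a continuous function $\varrho>0$ on $G$ with $\varrho(e)=1$ and $\varrho(sh)=\Delta_H(h)\Delta_G(h)^{-1}\varrho(s)$. Let $m$ be the Radon measure on $X$ with
\begin{equation}\label{eq:Weil}
\int_G\varphi(s)\varrho(s)\dd s=\int_X\int_H\varphi(sh)\dd h\dd m(sH),\qquad\varphi\in C_c(G).
\end{equation}
With $d(t,sH)=\varrho(ts)/\varrho(s)$, the quasi-regular representation on $L^2X$ is given by $(\lambda_X(t)^*\zeta)(x)=d(t,x)^{1/2}\zeta(tx)$.

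A \emph{crossed-product norm} is a $C^*$-norm between the reduced norm $r$ and the universal norm $u$. If $D$ is a $G$-algebra and $\nu$ is such a norm on $C_c(G,D)$, we write $\nu|_H$ for the norm which $C_c(H,D)$ inherits from $\M(D\rtimes_\nu G)$. Since $\lambda|_H$ is weakly equivalent to the regular representation of $H$, we have $r|_H=r$. Thus $\nu|_H$ is a crossed-product norm.

For a $G$-algebra $(D,\alpha)$, Green's $C_0(X,D)\rtimes G$--$D\rtimes H$ imprimitivity bimodule $\X(D)$ is the completion of $C_c(G,D)$ for the inner product
\[
\ip{\xi}{\eta}(h)=\Delta_G(h)^{1/2}\Delta_H(h)^{-1/2}\int_G\alpha_{s^{-1}}(\xi(s)^*\eta(sh))\dd s
\]
(see \cite{Green} and \cite[Chapter~4]{Wil}). Elements $f\in C_0(X)$, $a\in D$ and $t\in G$ send $\xi$ to the functions $f(sH)\xi(s)$, $a\xi(s)$ and $\alpha_t(\xi(t^{-1}s))$ of $s$. If $\theta$ is a representation of $D\rtimes H$, then $\Ind_H^G\theta$ is the restriction to $D\rtimes G$ of the representation induced via $\X(D)$. For $\theta=\theta_0\rtimes V$ it acts on the functions $\xi$ on $G$ with $\xi(sh)=V_h^*\xi(s)$ and $\int_X\|\xi\|^2\dd m<\infty$, by
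\begin{equation}\label{eq:induced}
(\Pi(a)\xi)(s)=\theta_0(\alpha_{s^{-1}}(a))\xi(s),\qquad (U_t\xi)(s)=d(t^{-1},sH)^{1/2}\xi(t^{-1}s).
\end{equation}

A \emph{weak $G\rtimes H$-algebra} $(C,\gamma,\phi)$ is an $H$-algebra with a homomorphism $\phi\colon C_0(G)\to\M(C)$ which is equivariant for right translation. We need the following facts from \cite[\S\S2--3]{BE1}. For any crossed-product norm $\nu$, the space $\F_c(C)=\phi(C_c(G))C$ with inner product
\[
\ip{x}{y}(h)=\Delta_H(h)^{-1/2}x^*\gamma_h(y)
\]
completes to a full Hilbert $C\rtimes_\nu H$-module $\F^H_\nu(C)$. On it $C_0(X)\subseteq C_b(G)$ acts through $\phi$. The generalized fixed-point algebra $C^H_\nu=\K(\F^H_\nu(C))$ is a completion of a subalgebra $C^H_c\subseteq\M(C)$, which acts on $\F_c(C)$ by multiplication. The inclusion extends to a homomorphism $\kappa\colon C^H_u\to\M(C)$ with the same kernel as $C^H_u\to C^H_r$.

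We call $\nu$ \emph{$G$-admissible} if $(\theta_0\otimes1)\rtimes(V\otimes U|_H)$ is $\nu$-continuous whenever $\theta_0\rtimes V$ is $\nu$-continuous and $U$ is a unitary representation of $G$. Both $u$ and $r$ are $G$-admissible. For $H=G$ the condition says that the dual coaction descends to $C\rtimes_\nu G$.

Coactions $\delta\colon B\to\M(B\otimes C^*(G))$ are full and injective. Except in Example~\ref{ex:degenerate}, they are \emph{nondegenerate}: $[\delta(B)(1\otimes C^*(G))]=B\otimes C^*(G)$. For $\chi$ in the Fourier algebra $A(G)$ put $\delta_\chi=(\id\otimes\chi)\circ\delta$. The elements $\delta_\chi(b)$ with $\chi$ compactly supported form a dense subalgebra $B_c$ of $B$. We realize $A=B\rtimes_\delta\dG$ as $[j_B(B)j_G(C_0(G))]\subseteq\M(B\otimes\K)$, where $j_B=(\id\otimes\lambda)\circ\delta$ and $j_G=1\otimes M$. Let $w_G\in\M(C_0(G)\otimes C^*(G))$ be given by the universal representation $s\mapsto\mathbf u_s$. Then
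\begin{equation}\label{eq:cov}
(j_B\otimes\id)\delta(b)=\Ad\big((j_G\otimes\id)(w_G)\big)(j_B(b)\otimes1).
\end{equation}
With the dual action $\alpha=\Ad(1\otimes\rho)$, the triple $(A,\alpha,j_G)$ is a weak $G\rtimes G$-algebra. We have $j_B(B_c)\subseteq A_c^G$ by \cite[Remark~4.10]{BE3}, and hence $j_B(B_c)\F_c(A)\subseteq\F_c(A)$.

The inclusion of $A$ and the representation $1\otimes\rho$ integrate to a surjection $\Phi\colon A\rtimes G\to B\otimes\K$. We call $\|f\|_\mu=\|\Phi(f)\|$ the \emph{duality norm} of $\delta$. The coaction is maximal if and only if $\mu=u$. It is normal, meaning that $j_B$ is injective, if and only if $\mu=r$. The maximalization $q\colon B_u\to B$ has the same crossed product $A$, and $\Phi=(q\otimes\id)\circ\Phi_u$. Finally, we quote untwisted Landstad duality.

\begin{theorem}[{\cite[Theorem~4.6 and Corollary~4.7]{BE1}}]\label{thm:untwisted}
The assignment $(B,\delta)\mapsto(A,\mu)$ gives a bijection from isomorphism classes of coactions onto isomorphism classes of weak $G\rtimes G$-algebras with a $G$-admissible norm. The coaction is recovered canonically on $A^G_\mu$. In particular, every isomorphism of such pairs is induced by an isomorphism of coactions.
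\end{theorem}

\section{Covariant representations for homogeneous spaces}\label{sec:cov}

Let $(B,\delta)$ be a coaction. For $f\in C_0(X)$ define $f^\sharp\in C_b(X\times G)$ by $f^\sharp(x,t)=f(t^{-1}x)$. Homomorphisms $\pi\colon B\to\M(D)$ and $\sigma\colon C_0(X)\to\M(D)$ give homomorphisms into $\M(D\otimes\K)$,
\[
\tilde\pi(b)=(\pi\otimes\lambda)\delta(b),\qquad\tilde\sigma(f)=(\sigma\otimes M)(f^\sharp).
\]
Slicing the second leg shows that $\tilde\pi$ determines $\pi$ and $\tilde\sigma$ determines $\sigma$.

\begin{definition}\label{def:cov}
The pair $(\pi,\sigma)$ is \emph{covariant} if $\tilde\pi(B)$ commutes with $\tilde\sigma(C_0(X))$. A \emph{crossed product} $B\rtimes_\delta\dX$ is a $C^*$-algebra of the form $[i_B(B)i_X(C_0(X))]$, with $(i_B,i_X)$ a covariant pair into its multiplier algebra, such that every covariant pair $(\pi,\sigma)$ is the composite of $(i_B,i_X)$ with a homomorphism $\pi\rtimes\sigma$.
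\end{definition}

The crossed product is unique up to canonical isomorphism. Its existence is part of Theorem~\ref{thm:Mansfield}. If $\delta(b)=b\otimes\mathbf u_s$, the condition on $b$ reads
\begin{equation}\label{eq:homog}
\pi(b)\sigma(f)=\sigma(s\cdot f)\pi(b),\qquad f\in C_0(X).
\end{equation}
So for discrete groups we recover the covariant representations of \cite{EQ}.

\begin{lemma}\label{lem:normal}
If $H$ is normal, the covariant pairs are the usual covariant representations of the restricted coaction $\delta|$ of $G/H$.
\end{lemma}
\begin{proof}
Let $q_H\colon C^*(G)\to C^*(G/H)$ be the quotient map. Put $w=(\sigma\otimes\id)(w_{G/H})$ and $v=(M\otimes q_H)(w_G)$, so that $(\tilde\sigma\otimes\id)(w_{G/H})=v_{23}^*w_{13}$. The pair is covariant if and only if every $\tilde\pi(b)\otimes1$ commutes with this unitary. By \eqref{eq:cov}, this means
\[
(\tilde\pi\otimes q_H)\delta(b)=w_{13}(\tilde\pi(b)\otimes1)w_{13}^*.
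\]
Slice the middle leg and use $(\delta_\chi\otimes\id)\circ\delta=\delta\circ\delta_\chi$. The condition becomes $(\pi\otimes q_H)\delta(c)=w(\pi(c)\otimes1)w^*$ for all $c=\delta_\chi(b)$ with $\chi\in A(G)$. These elements are dense in $B$.
\end{proof}

The case $H=\{e\}$ shows that $(j_B,j_G)$ is covariant. Extending to multipliers, we see that $(j_B,j_G|)$ is covariant for every $H$, where $j_G|$ is the restriction to $C_0(X)$.

From now on we write $\E=C_0(X,A)\rtimes G$.

\begin{lemma}\label{lem:Psi}
For each covariant pair there is a homomorphism $\Psi_{\pi,\sigma}\colon\E\to\M(D\otimes\K)$ which restricts to $\tilde\sigma$ on $C_0(X)$ and to $(\pi\otimes\id)\circ\Phi$ on $A\rtimes G$. Its image is $[\sigma(C_0(X))\pi(B)]\otimes\K$.
\end{lemma}
\begin{proof}
The element $\tilde\sigma(f)$ commutes with $\tilde\pi(B)$ and $1\otimes M(C_0(G))$, hence with $(\pi\otimes\id)(A)$. Also $\Ad(1\otimes\rho_s)\tilde\sigma(f)=\tilde\sigma(s\cdot f)$. This gives $\Psi_{\pi,\sigma}$, with image $[\tilde\sigma(C_0(X))(\pi(B)\otimes\K)]$. Since $[C_0(X)^\sharp(1\otimes C_0(G))]=C_0(X\times G)$, we have $[\tilde\sigma(C_0(X))(1\otimes\K)]=\sigma(C_0(X))\otimes\K$. The formula for the image follows.
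\end{proof}

\section{Mansfield's Imprimitivity Theorem}\label{sec:Mansfield}

\begin{theorem}\label{thm:Mansfield}
Let $(B,\delta)$ be any coaction of $G$, with duality norm $\mu$, and let $A=B\rtimes_\delta\dG$. Let $H$ be any closed subgroup. Then \eqref{eq:muH} defines a crossed-product norm $\mu_H$, and the following hold.
\begin{enumerate}[\rm(i)]
\item There is a covariant pair $(l_B,l_X)$ into $\M(A^H_{\mu_H})$ with
\begin{equation}\label{eq:l}
l_B(b)x=j_B(b)x,\qquad l_X(f)x=j_G(f)x
\end{equation}
for $b\in B_c$, $f\in C_0(X)$ and $x\in\F_c(A)$. With this pair, $A^H_{\mu_H}$ is the crossed product $B\rtimes_\delta\dX$. Thus $\F^H_{\mu_H}(A)$ is a $B\rtimes_\delta\dX$--$A\rtimes_{\mu_H}H$ imprimitivity bimodule.
\item The homomorphism $j_B\rtimes j_G|$ factors through a faithful homomorphism of $A^H_r$.
\item The \emph{quasi-regular pair} $((\id\otimes\lambda_X)\circ\delta,1\otimes M)$ into $\M(B\otimes\K(L^2X))$ is covariant. We have $\mu|_H\le\mu_H$, and the integrated form of this pair factors through a faithful homomorphism of $A^H_{\mu|_H}$.
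\end{enumerate}
If $\delta$ is maximal, then $\mu_H=u$.
\end{theorem}

\begin{remark}
The idea of reaching Mansfield's theorem through Green's comes from \cite{EKR,KQ2}, and exotic forms of Green's theorem appear in \cite[\S5]{BE2}. For normal $H$, the existence of some norm with property (i) can be deduced from \cite[\S5]{BE3}. Theorem~\ref{thm:dichotomy} will show that in this case the norm is $\mu|_H$.
\end{remark}

We shall use twice that a homomorphism $C\otimes\K\to\M(D\otimes\K)$ which fixes $1\otimes\K$ has the form $\Theta\otimes\id$. This holds because the commutant of $1\otimes\K$ is $\M(D)\otimes1$.

\begin{proposition}\label{prop:W}
Let $\delta$ be maximal. There are a covariant pair $(l_B,l_X)$ into $\M(A^H_u)$ satisfying \eqref{eq:l} and a unitary $W\colon\X(A)\to\F^H_u(A)\otimes L^2G$ such that $\Psi_{l_B,l_X}=\Ad W$. In particular, $\Psi_{l_B,l_X}$ is an isomorphism of $\E$ onto $A^H_u\otimes\K$.
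\end{proposition}
\begin{proof}
Let $w=(j_G\otimes\lambda)(w_G)$, viewed as a unitary on the Hilbert $A$-module $A\otimes L^2G$, and let $(J\zeta)(t)=\Delta_G(t)^{-1/2}\zeta(t^{-1})$. For $\xi\in C_c(G,A)$ put
\[
\xi'(s)=\alpha_{s^{-1}}(\xi(s)),\qquad W_0\xi=w(1\otimes J)\xi'\in A\otimes L^2G.
\]
Since $(\alpha_h\otimes\id)(w)=w(1\otimes\lambda_h)$ and $\lambda_hJ=J\rho_h$, the unitary $w(1\otimes J)$ intertwines $\alpha_h\otimes\rho_h$ with $\alpha_h\otimes1$. Hence, for all $\xi,\eta\in C_c(G,A)$,
\begin{equation}\label{eq:ip}
\begin{split}
\ip{\xi}{\eta}_{\X(A)}(h)&=\Delta_H(h)^{-1/2}\ip{\xi'}{(\alpha_h\otimes\rho_h)\eta'}_A\\
&=\Delta_H(h)^{-1/2}\ip{W_0\xi}{(\alpha_h\otimes1)W_0\eta}_A.
\end{split}
\end{equation}
Let $\mathcal S$ be the span of the functions $s\mapsto j_G(\psi(s,\cdot))a$ with $\psi\in C_c(G\times G)$ and $a\in A$. The operator $w(1\otimes J)$ maps $\mathcal S$ onto itself, because it replaces $\psi$ by
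\[
\psi^\circ(t,g)=\Delta_G(t^{-1}g)^{1/2}\psi(t^{-1}g,g).
\]
The space $\{\xi:\xi'\in\mathcal S\}$ is dense in $\X(A)$. The space $\mathcal S\subseteq C_c(G,\F_u^H(A))$ is dense in $\F^H_u(A)\otimes L^2G$, and on it the last expression in \eqref{eq:ip} is the inner product of that module. So $W_0$ induces a unitary $W$.

The left actions of $f\in C_0(X)$, $j_G(k)$ and $z\in G$ on $\X(A)$ replace $\psi(s,g)$ by
\[
f(sH)\psi(s,g),\qquad k(gs^{-1})\psi(s,g),\qquad\psi(z^{-1}s,g).
\]
They therefore replace $\psi^\circ(t,g)$ by
\[
f(t^{-1}gH)\psi^\circ(t,g),\qquad k(t)\psi^\circ(t,g),\qquad\Delta_G(z)^{1/2}\psi^\circ(tz,g).
\]
So $W$ turns them into $\tilde l_X(f)$, $1\otimes M(k)$ and $1\otimes\rho_z$, where $l_X$ is the canonical action of $C_0(X)$ on $\F^H_u(A)$.

As $\Phi$ is an isomorphism, $\Ad W$ gives a homomorphism $B\otimes\K\cong A\rtimes G\to\M(A^H_u\otimes\K)$. We have just seen that it fixes $1\otimes\K$, so it equals $l_B\otimes\id$ for some $l_B$. Then $Wj_B(b)W^*=\tilde l_B(b)$. The actions of $A$ and $C_0(X)$ on $\X(A)$ commute, so $(l_B,l_X)$ is covariant, and $\Psi_{l_B,l_X}=\Ad W$.

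It remains to compute $l_B(b)$ for $b\in B_c$. Choose $\zeta_1,\zeta_2\in C_c(G)$ such that $\chi=\ip{\zeta_1}{\lambda(\cdot)\zeta_2}$ equals $1$ on a compact set so large that $\delta_\chi(b)=b$. Given $x,y\in\F_c(A)$, take $\xi,\eta$ with $W_0\xi=x\otimes\zeta_1$ and $W_0\eta=y\otimes\zeta_2$. Since $j_B(b)$ is $\alpha$-invariant, \eqref{eq:cov} gives $W_0(j_B(b)\eta)=(j_B\otimes\lambda)\delta(b)(y\otimes\zeta_2)$. Now \eqref{eq:ip} yields
\begin{align*}
\ip{x}{l_B(b)y}(h)&=\ip{x\otimes\zeta_1}{\tilde l_B(b)(y\otimes\zeta_2)}(h)=\ip{\xi}{j_B(b)\eta}_{\X(A)}(h)\\
&=\Delta_H(h)^{-1/2}x^*\alpha_h\big(j_B(\delta_\chi(b))y\big)=\ip{x}{j_B(b)y}(h).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mansfield}]
Suppose first that $\delta$ is maximal. Then $\mu_H=u$ by definition. Lemma~\ref{lem:Psi} and Proposition~\ref{prop:W} give $A^H_u=[l_X(C_0(X))l_B(B)]=[l_B(B)l_X(C_0(X))]$. For a covariant pair $(\pi,\sigma)$, the homomorphism $\Psi_{\pi,\sigma}\circ\Ad W^*$ fixes $1\otimes\K$. Hence
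\begin{equation}\label{eq:factor}
\Psi_{\pi,\sigma}=(\Theta\otimes\id)\circ\Ad W
\end{equation}
for some $\Theta\colon A^H_u\to\M(D)$. Evaluating at $j_B(b)$ and at $f\in C_0(X)$ gives $(\Theta\circ l_B)^\sim=\tilde\pi$ and $(\Theta\circ l_X)^\sim=\tilde\sigma$. So $\Theta\circ l_B=\pi$ and $\Theta\circ l_X=\sigma$, which proves (i) in this case.

In general, let $q\colon B_u\to B$ be the maximalization and put $I=[A^H_u\,l_{B_u}(\ker q)A^H_u]$. A pair $(\pi,\sigma)$ is covariant for $B$ if and only if $(\pi\circ q,\sigma)$ is covariant for $B_u$. Therefore $A^H_u/I$ is the crossed product $B\rtimes_\delta\dX$.

Let $\theta$ be a representation of $A\rtimes H$, and let $\Theta$ be the representation of $A^H_u$ induced from it via $\F^H_u(A)$. By Proposition~\ref{prop:W},
\[
\Ind_H^G\theta\cong\big((\Theta\circ l_{B_u})\otimes\id\big)\circ\Phi_u.
\]
So $\Ind_H^G\theta$ is $\mu$-continuous if and only if $\Theta\circ l_{B_u}$ vanishes on $\ker q$, that is, if and only if $\Theta(I)=0$. Thus the Rieffel correspondence matches $A^H_u/I$ with the completion of $C_c(H,A)$ for \eqref{eq:muH}.

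By \eqref{eq:l} we have $\kappa\circ l_{B_u}=j_B\circ q$ and $\kappa\circ l_X=j_G|$. Hence $\kappa(I)=0$, which means that $\mu_H\ge r$, and $\kappa$ induces $j_B\rtimes j_G|$. This proves (i) and (ii).

For (iii), represent $B$ faithfully on $\Hi$ and let $(\pi,\sigma)$ be the quasi-regular pair on $\Hi\otimes L^2X$. Consider the unitary $(Z\zeta)(t)=\lambda_X(t)^*\zeta(t)$ on $L^2X\otimes L^2G$. It conjugates $\lambda_X\otimes\lambda$ into $1\otimes\lambda$. Consequently $\Ad(1\otimes Z)$ acts by
\[
\tilde\pi(b)\mapsto j_B(b)_{13},\qquad\tilde\sigma(f)\mapsto1\otimes M(f)\otimes1,\qquad1\otimes1\otimes\rho_s\mapsto1\otimes\lambda_X(s)\otimes\rho_s,
\]
and it fixes $1\otimes1\otimes M(C_0(G))$. The first two formulas show that $(\pi,\sigma)$ is covariant. Let $\theta$ be the restriction of $\Phi$ to $A\rtimes H$. By the usual equivalence $\Ind_H^G\theta\cong\Phi\otimes\lambda_X$, the formulas also identify $\Psi_{\pi,\sigma}$ with the representation of $\E$ induced from $\theta$. By \eqref{eq:factor}, the kernel of $\pi\rtimes\sigma$ in $A^H_u$ corresponds to $\ker\theta$. As $\|\theta(f)\|=\|f\|_{\mu|_H}$, this proves (iii).
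\end{proof}

The following example shows that nondegeneracy is needed. It also shows that a full coaction can be degenerate although its normalization is nondegenerate, a possibility left open in \cite{KQ3}.

\begin{example}\label{ex:degenerate}
Let $G=\mathrm{SL}_3(\R)$. By property (T), there is a central projection $p\in C^*(G)$ which acts in every representation as the projection onto the invariant vectors. All finite-dimensional unitary representations of $G$ are trivial. So the invariant subspace of a tensor product is the tensor product of the invariant subspaces. For the comultiplication this says that $\delta_G(p)=p\otimes p$.

Let $D$ be a unital $C^*$-algebra which is not of type I, and put $B=(1-p)C^*(G)\oplus D$. Embed $C^*(G)$ in $B$ by identifying $p$ with $1_D$. Define
\[
\delta(x+y)=\delta_G(x)+y\otimes p,\qquad x\in(1-p)C^*(G),\ y\in D.
\]
The two terms live under the orthogonal projections $1-p\otimes p$ and $p\otimes p$. So $\delta$ is an injective homomorphism into $\M(B\otimes C^*(G))$. It extends $\delta_G$, hence is nondegenerate as a homomorphism, and $\delta(B)(1\otimes C^*(G))\subseteq B\otimes C^*(G)$. The coaction identity holds on $C^*(G)$, and on $y\in D$ both of its sides equal $y\otimes p\otimes p$. Thus $\delta$ is a coaction.

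Since $\lambda(p)=0$, we have $\delta_\chi(B)\subseteq C^*(G)\ne B$ for all $\chi\in A(G)$. So $\delta$ is degenerate. Also $j_B(D)=0$. Hence the normalization is the canonical coaction on $C^*_r(G)$, and $A\rtimes G\cong\K\otimes C^*(G)$ is of type I. For $H=G$ the crossed product by $G/H$ is $B$, which is not Morita equivalent to any quotient of $A\rtimes G$.
\end{example}

\section{Invariant means and the reduced imprimitivity theorem}\label{sec:amen}

\begin{definition}
We call $H$ \emph{transversally amenable} in $G$ if the character $\ev_{x_0}$ of $C_0(X)$ extends to an $H$-invariant state of $L^\infty(X)$.
\end{definition}

\begin{theorem}\label{thm:dichotomy}
For a closed subgroup $H$ of $G$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $H$ is transversally amenable in $G$.
\item For every coaction of $G$ we have $\mu_H=\mu|_H$. Equivalently, the quasi-regular pair always integrates to a faithful homomorphism of $B\rtimes_\delta\dX$.
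\item For every normal coaction of $G$ we have $\mu_H=r$. Equivalently, $j_B\rtimes j_G|$ is an isomorphism $B\rtimes_\delta\dX\cong(B\rtimes_\delta\dG)^H_r$ for all such coactions.
\item For every $G$-algebra $D$, the map $D\rtimes H\to\M(D\rtimes G)$ is injective.
\end{enumerate}
\end{theorem}

\begin{remark}
The implications starting from (a) rest on a weak Frobenius property in the sense of Fell \cite{Fell}. Arguments of this type for group representations are found in \cite{Hen,Wie}. Ferraro \cite{Fer} has related results for Fell bundles when $H$ has open normalizer.

Particular failures of (c) and (d) follow from earlier work. Bekka and Valette \cite{BV} showed that $C^*(H)\to\M(C^*(G))$ is not injective for many lattices. If $H$ is non-amenable and $\lambda_X$ is tempered, then $B=C_r^*(G)$ violates (c); see \cite{BK,Temp} for temperedness of induced representations of reductive groups. We have not found the implications (c)$\Rightarrow$(a) and (d)$\Rightarrow$(a) in the literature.
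\end{remark}

Let $\U$ be the $C^*$-algebra of those $f\in L^\infty(X)$ for which $h\mapsto h\cdot f$ is norm continuous on $H$. The first lemma is the classical argument of Day and Reiter, localized at $x_0$.

\begin{lemma}\label{lem:Reiter}
Each of the following is equivalent to transversal amenability.
\begin{enumerate}[\rm(1)]
\item The character $\ev_{x_0}$ extends to an $H$-invariant state of $\U$.
\item There is a net of unit vectors $\zeta_i\in L^2X$, with supports shrinking to $x_0$, such that $\|\lambda_X(h)\zeta_i-\zeta_i\|\to0$ uniformly on compact subsets of $H$.
\end{enumerate}
In particular, normal, open and amenable subgroups are transversally amenable.
\end{lemma}
\begin{proof}
Transversal amenability implies (1) by restriction. It follows from (2) by taking a cluster point of the vector states.

Let $\omega$ be as in (1). Let $\mathcal P$ be the set of probability densities in $C_c(H)$, and let $(e_k)\subseteq\mathcal P$ be an approximate unit. For $f\in L^\infty(X)$ and $\varphi\in\mathcal P$ we have $\varphi*f\in\U$ and
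\[
\omega(\varphi*f)=\lim_k\omega(\varphi*e_k*f)=\lim_k\omega(e_k*f).
\]
So $\omega'(f)=\omega(\varphi*f)$ is independent of $\varphi$. This state extends $\ev_{x_0}$ and satisfies $\omega'(\varphi*f)=\omega'(f)$. For any neighbourhood $O$ of $x_0$, it is a weak-$*$ limit of normal states supported in $O$. By Mazur's theorem there are normal states $\omega_i$ supported in $O$ with $\|\varphi*\omega_i-\omega_i\|\to0$ for all $\varphi\in\mathcal P$.

Fix $\varphi_0\in\mathcal P$. Its translates by a compact set form a compact subset of $L^1(H)$. So $\varphi_0*\omega_i$ is asymptotically invariant, uniformly on compact sets. It is supported in $(\supp\varphi_0)O$, which shrinks to $x_0$ with $O$. The square roots of the densities give (2).

A normal subgroup acts trivially on $X$, and for an open subgroup $x_0$ is an atom. An amenable subgroup fixes a point of the compact convex set of states of $\U$ which extend $\ev_{x_0}$.
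\end{proof}

The next lemma is the only place where (c) is used. The representation in its proof is a covariant form of Bo\.zejko's dilation of a family of contractions to a representation of a free group \cite{Boz}.

\begin{lemma}\label{lem:ineq}
Assume \textup{(c)}. Let $g_1,\dots,g_n\in G$, let $a_1,\dots,a_n\in C_c(X)$ be nonnegative, and put $T_i=\lambda_X(g_i)M(a_i)$. Then
\begin{equation}\label{eq:ineq}
\Big\|\sum_i\lambda_X(g_i)M(a_i^2)\Big\|^2\le16\,R\,\Big\|\sum_iT_i\otimes T_i\Big\|,
\end{equation}
where $R=\max\{\|\sum_ia_i^2\|_\infty,\|\sum_ig_i\cdot a_i^2\|_\infty\}$.
\end{lemma}
\begin{proof}
The operators $T_i\otimes T_i$ preserve nonnegative functions, so $\|a_j\|_\infty^2\le\|\sum_iT_i\otimes T_i\|$ for each $j$. By homogeneity we may assume that $\|\sum_iT_i\otimes T_i\|=1/4$. Then $b_i=(1-a_i^2)^{1/2}$ is defined.

Let $\FF$ be the free group on $s_1,\dots,s_n$, and define $q\colon\FF\to G$ by $q(s_i)=g_i$. By Fell's absorption principle, $\lambda_\FF(w)\mapsto\lambda_\FF(w)\otimes\mathbf u_{q(w)}$ defines a normal nondegenerate coaction of $G$ on $B=C^*_r(\FF)$. We construct a covariant pair for it.

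Write $\ell^2\FF\otimes L^2X=\bigoplus_{w\in\FF}\Hi_w$ and $\sigma=1\otimes M$. Let $Q_i$ be the unitary which acts on $\Hi_e\oplus\Hi_{s_i^{-1}}$ by $\left(\begin{smallmatrix}b_i&-a_i\\a_i&b_i\end{smallmatrix}\right)$ and fixes the other summands. Define a representation $U$ of $\FF$ by
\[
U_{s_i}=(\lambda_\FF(s_i)\otimes\lambda_X(g_i))Q_i.
\]
Then $U_w\sigma(f)U_w^*=\sigma(q(w)\cdot f)$. For a letter $y=s_i^{\pm1}$, the operator $U_y$ maps $\Hi_e$ into $\Hi_e\oplus\Hi_y$, and it maps $\Hi_w$ onto $\Hi_{yw}$ if $w\notin\{e,y^{-1}\}$. Its compression $T_y$ to $\Hi_e=L^2X$ is $T_i$ or $T_i^*$.

For a reduced word $w=y_1\cdots y_k$ put $T_w=T_{y_1}\cdots T_{y_k}$. By induction on $k$, for $\xi\in\Hi_e$ the vector $U_w\xi-T_w\xi$ is supported on words beginning with $y_1$. So the compression of $U_w$ to $\Hi_e$ is $T_w$. The operator $S=\sum_yT_y\otimes T_y$ has norm at most $1/2$, and every $T_y$ commutes with complex conjugation. Enlarging the sum from reduced words to all words, we get
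\[
\sum_{w\in\FF}|\ip{\xi}{U_w\xi}|^2\le\sum_{k\ge0}\ip{\xi\otimes\bar\xi}{S^k(\xi\otimes\bar\xi)}\le2\|\xi\|^4.
\]
By Godement's theorem \cite[13.8.6]{Dix}, the cyclic subrepresentation generated by $\xi$ is contained in $\lambda_\FF$. Hence the restriction of $U$ to $[U(\FF)\Hi_e]$ extends to a representation $\pi$ of $B$. This subspace is $\sigma$-invariant, and on it $(\pi,\sigma)$ is covariant by \eqref{eq:homog}.

Consider $z=\sum_ii_B(\lambda_\FF(s_i))i_X(a_i)\in B\rtimes_\delta\dX$. The compression of $(\pi\rtimes\sigma)(z)$ to $\Hi_e$ is $\sum_i\lambda_X(g_i)M(a_i^2)$. By (c),
\[
\|z\|=\|(j_B\rtimes j_G|)(z)\|=\Big\|\sum_i\lambda_\FF(s_i)\otimes c_i\Big\|,\qquad c_i=\lambda(g_i)M(a_i)\in\mathcal B(L^2G).
\]
The Haagerup--Pisier inequality \cite[Proposition~1.1]{HP} bounds this by $2\max\{\|\sum c_i^*c_i\|,\|\sum c_ic_i^*\|\}^{1/2}=2R^{1/2}$. Squaring gives \eqref{eq:ineq}.
\end{proof}

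To estimate the right-hand side of \eqref{eq:ineq} we need test functions on $X\times X$. Let $\mathcal C$ be the $C^*$-algebra of elements of $L^\infty(X\times X)$ which are norm continuous for the diagonal action of $G$. Put $H_0=\{h\in H:\varrho(h)=1\}$. This is a normal subgroup of $H$ with abelian quotient.

\begin{lemma}\label{lem:test}
Suppose that $H$ is not transversally amenable, and let $\eps>0$. There are $h_1,\dots,h_n\in H_0$, positive invertible $f_1,\dots,f_n\in\mathcal C$ and a neighbourhood $O$ of $x_0$ such that, with $f_j'=h_j\cdot(1/f_j)$,
\[
\frac1n\sum_jf_j\le\eps\quad\text{and}\quad\frac1n\sum_jf_j'\le\eps\qquad\text{almost everywhere on }O\times O.
\]
\end{lemma}
\begin{proof}
Write $\mathcal C=C(Z)$. Let $Z_0\subseteq Z$ consist of the characters which restrict to evaluation at $(x_0,x_0)$ on $C_0(X\times X)$. This is a nonempty compact $H$-space.

Suppose that $Z_0$ carries an $H$-invariant probability measure, viewed as a state $\omega$ of $\mathcal C$. For $F$ in the induced algebra $\Ind_H^G\U$, the strongly continuous field $sH\mapsto M(s\cdot F(s))$ defines an operator $\iota(F)$ on $L^2(X,L^2X)$. It commutes with $C_0(X\times X)$, so it lies in $L^\infty(X\times X)$. The map $\iota$ is a $G$-equivariant $C_0(X)$-linear homomorphism, so its range is in $\mathcal C$.

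Evaluation at $e$ is an $H$-equivariant surjection $\Ind_H^G\U\to\U$. Its kernel is $[C_0(X\setminus\{x_0\})\Ind_H^G\U]$, on which $\omega\circ\iota$ vanishes. So $\omega\circ\iota$ descends to an $H$-invariant positive functional $\omega'$ on $\U$. Given $f\in C_0(X)+\mathbb C1$, take $c\in C_c(X)$ with $c(x_0)=1$ and put $F(s)=c(sH)\,s^{-1}\cdot f$. Then $\iota(F)=c\otimes f$, so $\omega'(f)=f(x_0)$. This contradicts Lemma~\ref{lem:Reiter}. Thus $Z_0$ has no $H$-invariant probability measure. By the Markov--Kakutani theorem it has no $H_0$-invariant one either.

By the Hahn--Banach theorem there are $k_1,\dots,k_l\in H_0$ and real $\psi_i\in C(Z_0)$ with $\sum_i(k_i\cdot\psi_i-\psi_i)\ge1$. For small $t>0$ we then have
\[
\sum_i\big(e^{t\psi_i}+k_i\cdot e^{-t\psi_i}\big)\le2l-t+O(t^2)<2l\quad\text{on }Z_0.
\]
Consider the $2l$ pairs $(h,f)$ given by $(k_i,e^{t\psi_i})$ and $(k_i^{-1},k_i\cdot e^{-t\psi_i})$. The averages of $f$ and of $f'=h\cdot(1/f)$ over this family are both bounded by a constant $\vartheta<1$.

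From two families of pairs $(h,f)$ and $(k,g)$ we can form the family of all $(kh,\,f\,(h^{-1}\cdot g))$. Its primed functions are $(k\cdot f')g'$, so the bounds for both averages multiply. By iteration we obtain a family for which both averages are smaller than $\eps$ on $Z_0$.

Extend the functions to strictly positive elements of $C(Z)$. The set where one of the two averages is at least $\eps$ is compact and disjoint from $Z_0$. So its image in the one-point compactification of $X\times X$ misses a neighbourhood of $(x_0,x_0)$. This gives $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The reformulations within (b) and (c) follow from Theorem~\ref{thm:Mansfield}. Since $r|_H=r$, (b) implies (c).

\smallskip
(a)$\Rightarrow$(b) and (d). Let $(D,\alpha)$ be a $G$-algebra and $\theta=\theta_0\rtimes V$ a representation of $D\rtimes H$. Let $(\Pi,U)$ be as in \eqref{eq:induced}. Both conclusions follow once we show that
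\begin{equation}\label{eq:Frob}
\|\theta(f)\|\le\|(\Pi\rtimes U|_H)(f)\|,\qquad f\in C_c(H,D).
\end{equation}
Take $(\zeta_i)$ from Lemma~\ref{lem:Reiter}, and let $\xi,\eta$ be continuous functions in the induced space. Then
\[
\ip{\zeta_i\xi}{(\Pi\rtimes U|_H)(f)\zeta_i\eta}=\int_H\int_X\overline{\zeta_i}\,(\lambda_X(h)\zeta_i)\,c_h\dd m\dd h,
\]
where $c_h(sH)=\ip{\xi(s)}{\theta_0(\alpha_{s^{-1}}(f(h)))\eta(h^{-1}s)}$. This function is jointly continuous and compactly supported in $h$. So the integral converges to $\int_Hc_h(x_0)\dd h=\ip{\xi(e)}{\theta(f)\eta(e)}$. Also $\|\zeta_i\xi\|\to\|\xi(e)\|$ and $\|\zeta_i\eta\|\to\|\eta(e)\|$. The vectors $\xi(e)$ are dense in the space of $\theta$, so \eqref{eq:Frob} follows.

\smallskip
(d)$\Rightarrow$(a). Let $\Pi\rtimes U$ be a faithful representation of $C_0(X)\rtimes G$ on $\Hi$. By Mackey's imprimitivity theorem, $\Pi$ extends to a representation of $L^\infty(X)$ which is covariant for $U$. By (d), $\Pi\rtimes U|_H$ is faithful. So the character $\ev_{x_0}\rtimes1_H$ of $C_0(X)\rtimes H$ extends to a state $\omega$ of $\mathcal B(\Hi)$. States extend uniquely to multiplier algebras, so $\omega(\Pi(f))=f(x_0)$ for $f\in C_0(X)$ and $\omega(U_h)=1$ for $h\in H$. The last identity makes $\omega$ invariant under $\Ad U_h$. Hence $\omega\circ\Pi$ is the required state.

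\smallskip
(c)$\Rightarrow$(a). Suppose that (a) fails. We construct a family which violates \eqref{eq:ineq}. Apply Lemma~\ref{lem:test} with $\eps=2^{-14}$, and put $h_0=e$. Choose an open relatively compact neighbourhood $\Omega$ of $e$ such that $Y:=\Omega x_0\subseteq O$ and
\[
\tfrac12<\varrho(s)<2,\qquad s\cdot f_j\le2f_j,\qquad s\cdot f_j'\le2f_j'\qquad(s\in\Omega,\ 1\le j\le n).
\]
Choose $p\in C_c(Y)$ with $0\le p\le1$ and $\int p\dd m\ge m(Y)/2$. Lift it to a nonnegative $\varphi\in C_c(\Omega)$ with $\int_H\varphi(sh)\dd h=p(sH)$. By \eqref{eq:Weil},
\begin{equation}\label{eq:tau}
\tau:=\int_G\varphi(s)\dd s\ge m(Y)/4.
\end{equation}
Again by \eqref{eq:Weil}, for $c\in C_c(X)$ we have $(\varphi*c)(x)=\int_Xk(x,y)c(y)\dd m(y)$, where
\[
k(sH,tH)=\Delta_G(t)^{-1}\varrho(t)^{-1}\int_H\varphi(sht^{-1})\dd h.
\]
The kernel $k$ is continuous, $k(\cdot,y)$ is supported in $(\supp\varphi)y$, and $k(\cdot,x_0)=p$. So $k(\cdot,y)\le3/2$ for $y$ near $x_0$. Moreover $d(sh_j,x_0)=\varrho(s)$, because $h_j\in H_0$.

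Take a nonnegative $a\in C_c(X)$ with $\int a^2\dd m=1$. If its support is close enough to $x_0$, then $\int h_j\cdot a^2\dd m<4/3$, and hence $\|\varphi*(h_j\cdot a^2)\|_\infty<2$, for $0\le j\le n$. We may also arrange that
\begin{equation}\label{eq:small}
sh_jx\in Y,\qquad d(sh_j,x)\ge\tfrac12\qquad(s\in\supp\varphi,\ x\in\supp a,\ 0\le j\le n).
\end{equation}
Passing to Riemann sums, we find a finitely supported positive measure $\beta$ on $\supp\varphi$, of mass $\tau$, such that for $0\le j\le n$
\begin{equation}\label{eq:beta}
\sum_s\beta(s)\,sh_j\cdot a^2\le2,\qquad\text{and so}\qquad\sum_s\beta(s)\,sh_j\cdot(a\otimes a)\le2\cdot1_{Y\times Y}.
\end{equation}
The second inequality follows from the first by Cauchy--Schwarz and \eqref{eq:small}.

Our family is indexed by triples $i=(s,j,t)$ with $s,t\in\supp\beta$ and $1\le j\le n$. We put
\[
g_i=sh_jt^{-1},\qquad a_i=\big(\beta(s)\beta(t)/n\big)^{1/2}\,t\cdot a.
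\]
Then $R\le2\tau$ by \eqref{eq:beta}. By \eqref{eq:small},
\[
\ip{1_Y}{\lambda_X(sh_jt^{-1})M(t\cdot a^2)1_Y}=\int_Xa(x)^2\,d(sh_j,x)^{1/2}d(t,x)^{1/2}\dd m(x)\ge\tfrac12.
\]
Summing with the weights and using \eqref{eq:tau}, we obtain
\[
\Big\|\sum_i\lambda_X(g_i)M(a_i^2)\Big\|\ge\frac{\tau^2}{2m(Y)}\ge\frac\tau8.
\]

Finally, put $c_i=a_i\otimes a_i$ and $F_i=t\cdot f_j$. For $\xi,\eta\in L^2(X\times X)$, the factorization $c_i=(c_i/F_i)^{1/2}(c_iF_i)^{1/2}$ gives
\[
|\ip{\eta}{(T_i\otimes T_i)\xi}|\le\tfrac12\ip{\xi}{c_iF_i\,\xi}+\tfrac12\ip{\eta}{(g_i\cdot(c_i/F_i))\,\eta}.
\]
By the choice of $\Omega$, \eqref{eq:beta} and Lemma~\ref{lem:test},
\begin{align*}
\sum_ic_iF_i&=\frac\tau n\sum_{j,t}\beta(t)\,\big(t\cdot(a\otimes a)\big)(t\cdot f_j)\le\frac{4\tau}n\sum_jf_j1_{Y\times Y}\le4\eps\tau,\\
\sum_ig_i\cdot(c_i/F_i)&=\frac\tau n\sum_{j,s}\beta(s)\,\big(sh_j\cdot(a\otimes a)\big)(s\cdot f_j')\le\frac{4\tau}n\sum_jf_j'1_{Y\times Y}\le4\eps\tau.
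\end{align*}
Thus $\|\sum_iT_i\otimes T_i\|\le4\eps\tau$. If (c) held, \eqref{eq:ineq} would give $\tau^2/64\le128\,\eps\tau^2$, that is, $\eps\ge2^{-13}$. This contradicts the choice of $\eps$.
\end{proof}

For Lie groups, condition (a) can be read off from the tangent space at $x_0$.

\begin{proposition}\label{prop:Lie}
A closed subgroup $H$ of a Lie group $G$ is transversally amenable if and only if its image in $\mathrm{GL}(\mathfrak g/\mathfrak h)$ has amenable closure.
\end{proposition}
\begin{proof}
Put $\mathfrak v=\mathfrak g/\mathfrak h$, and suppose that the closure $\Gamma$ is amenable. Lemma~\ref{lem:Reiter}, applied to $\Gamma\subseteq\mathfrak v\rtimes\Gamma$, gives almost invariant unit vectors $\zeta$ in $L^2(\mathfrak v)$. We may take them in $C_c(\mathfrak v)$. Transport the normalized dilates of $\zeta$ by a factor $t$ to unit vectors $\zeta_t\in L^2X$, using a chart at $x_0$ whose differential is the identity. In this chart the maps $v\mapsto t^{-1}h(tv)$ converge locally in $C^1$ to the linear action of $h$ as $t\to0$. So $\ip{\zeta_t}{\lambda_X(h)\zeta_t}\to\ip{\zeta}{\lambda_{\mathfrak v}(h)\zeta}$ for each $h\in H$. A suitable limit of these vector states is $H$-invariant and extends $\ev_{x_0}$.

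For the converse, let $L$ be the real algebraic group of automorphisms of $\mathfrak g$ which preserve $\mathfrak h$. Let $\tilde G$ be the simply connected group of $\mathfrak g$, and let $\tilde H$ be the closed connected subgroup belonging to $\mathfrak h$. The group $P=\tilde G\rtimes L$ acts transitively on the connected manifold $\tilde X=\tilde G/\tilde H$, with stabilizer $P_0=\tilde H\rtimes L$. Let $H$ act on $\tilde X$ through $\Ad\colon H\to L$. The map $\tilde X\to X$ is an $H$-equivariant local diffeomorphism, so the vectors of Lemma~\ref{lem:Reiter} lift to $\tilde X$. Their tensor powers give an $H$-invariant state of $L^\infty(\tilde X^n)$ for every $n$.

Let $\mathfrak p_0\subseteq\mathfrak p$ be the Lie algebras of $P_0\subseteq P$, and put $k=\dim\mathfrak p_0$. To $x=gP_0\in\tilde X$ attach the line $\ell_x=g\cdot\bigwedge^k\mathfrak p_0$ in $\bigwedge^k\mathfrak p$. Let $V$ be the span of these lines and $n=\dim V$. By analyticity, $\ell_{x_1},\dots,\ell_{x_n}$ are independent for almost all points of $\tilde X^n$, and they then determine a complete flag in $V$. So $H$ fixes a probability measure on the manifold of complete flags. The stabilizer in $\mathrm{GL}(V)$ of such a measure is amenable \cite{Moore}.

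Let $S\supseteq\Ad(H)$ be the stabilizer of this measure in $L$, and let $L_0$ be the kernel of $L\to\mathrm{GL}(V)$. This representation is algebraic. So its image is closed, $S/L_0$ is amenable, and $L_0$ has finitely many components. The kernel $\mathfrak n$ of $\mathfrak p\to\mathfrak{gl}(V)$ is an ideal with $[\mathfrak n,\mathfrak p_0]\subseteq\mathfrak p_0$. The Lie algebra $\mathfrak l_0$ of $L_0$ lies in $\mathfrak n\cap\mathfrak p_0$, so
\[
[\mathfrak l_0,[\mathfrak l_0,\mathfrak p]]\subseteq[\mathfrak p_0,\mathfrak n]\subseteq\mathfrak p_0.
\]
Hence the identity component of $L_0$ acts on $\mathfrak p/\mathfrak p_0=\mathfrak v$ through an abelian group. Thus $S$ acts on $\mathfrak v$ through an amenable quotient. The closure of its image is amenable, and so is the closure of the image of $H$.
\end{proof}

For example, the conditions of Theorem~\ref{thm:dichotomy} fail for $\mathrm{SL}_2(\mathbb Z)\subseteq\mathrm{SL}_2(\R)$ and for $\mathrm{SL}_2(\mathbb Z)\subseteq\mathbb T^2\rtimes\mathrm{SL}_2(\mathbb Z)$. They hold for $\FF_2\subseteq\R^3\rtimes\FF_2$ if $\FF_2$ acts by rotations.

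\section{Twisted Landstad Duality}\label{sec:Landstad}

Definition~\ref{def:cov} lets us extend the twisted coactions of Phillips and Raeburn \cite{PR} to homogeneous spaces.

\begin{definition}
A \emph{twist over $G/H$} for a coaction $(B,\delta)$ is a homomorphism $\varsigma\colon C_0(X)\to\M(B)$ such that $(\id_B,\varsigma)$ is covariant and $\delta(\varsigma(f))=\varsigma(f)\otimes1$ for all $f$. The \emph{twisted crossed product} $B\rtimes_{\delta,\varsigma}\dG$ is the largest quotient of $B\rtimes_\delta\dG$ on which $j_B\circ\varsigma$ and $j_G|$ agree.
\end{definition}

For normal $H$ these are the usual notions, by Lemma~\ref{lem:normal}. The defining relation is $H$-invariant, so $B\rtimes_{\delta,\varsigma}\dG$ is a weak $G\rtimes H$-algebra. We write $p$ for the quotient map.

\begin{theorem}\label{thm:Landstad}
Let $H$ be any closed subgroup of $G$.
\begin{enumerate}[\rm(i)]
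\item Let $(B,\delta,\varsigma)$ be a coaction twisted over $G/H$, and let $(C,\gamma,\phi)$ be its twisted crossed product. There is a unique crossed-product norm $\nu$ on $C_c(H,C)$ for which the action of $B_c$ on $\F_c(C)$ through $p\circ j_B$ extends to an isomorphism $B\cong C^H_\nu$. Under this isomorphism $\varsigma(f)$ acts as $\phi(f)$. In particular, $B$ is Morita equivalent to $(B\rtimes_{\delta,\varsigma}\dG)\rtimes_\nu H$.
\item The assignment $(B,\delta,\varsigma)\mapsto(C,\nu)$ gives a bijection from isomorphism classes of coactions twisted over $G/H$ onto isomorphism classes of weak $G\rtimes H$-algebras with a $G$-admissible norm.
\item The coaction $\delta$ is maximal if and only if $\nu=u$, and normal if and only if $\nu=r$.
\end{enumerate}
\end{theorem}

\begin{remark}
For normal $H$ this duality is due to Buss and Echterhoff \cite[Theorems~5.14 and~5.18]{BE3}, after the reduced case of Quigg and Raeburn \cite{QR}. We follow both papers in passing through induced algebras.

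In \cite{BE3} the norms are those which admit a dual coaction of the subgroup. If $C^*(H)\to\M(C^*(G))$ is injective, as it is for transversally amenable $H$, then these are exactly the $G$-admissible norms. Otherwise the larger class is needed. Indeed, take $C=\K(L^2H)$ with the action implemented by the right regular representation and $\phi(f)=M(f|_H)$. Then $C\rtimes H\cong C\otimes C^*(H)$. The norm coming from $\M(C^*(G))$ is $G$-admissible, is not universal, and makes the trivial representation of $H$ continuous. So it admits no dual coaction of $H$.
\end{remark}

\begin{lemma}\label{lem:central}
The map $\varsigma\mapsto z=\tilde\varsigma$ is a bijection from the twists of $(B,\delta)$ over $G/H$ onto the $G$-equivariant homomorphisms $z$ from $C_0(X)$ to the centre of $\M(A)$. Moreover, $\ker p=[z(C_0(X\setminus\{x_0\}))A]$.
\end{lemma}
\begin{proof}
Let $\varsigma$ be a twist. Then $j_B(\varsigma(f))=\varsigma(f)\otimes1$, so $\varsigma\otimes M$ is a homomorphism $C_0(X\times G)\to\M(A)$. Thus $z=\tilde\varsigma$ takes values in $\M(A)$. As in the proof of Lemma~\ref{lem:Psi}, it is central and equivariant. A representation $\Pi$ of $A$ factors through $p$ if and only if $\Pi\circ(\varsigma\otimes M)$ is supported on $\{(x,t):x=tH\}$. This says that $\Pi(z(f))=f(x_0)1$ for all $f$, which gives the formula for $\ker p$.

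We know that $\tilde\varsigma$ determines $\varsigma$. Conversely, let $z$ be given. Apply $z\times j_G\colon C_0(X\times G)\to\M(A)$ to the function $(x,t)\mapsto f(tx)$. The resulting multiplier is $\alpha$-invariant and commutes with $j_G(C_0(G))$. So it commutes with $1\otimes\K$ in $\M(B\otimes\K)$, and it has the form $\varsigma(f)\otimes1$. This defines a homomorphism $\varsigma$ with $\tilde\varsigma=z$. Since $z$ is central, $(\id_B,\varsigma)$ is covariant.

Put $v=(M\otimes\id)(w_G)$. Every $a\in\M(A)$ satisfies
\[
(\delta\otimes\id)(a)_{132}=v_{23}(a\otimes1)v_{23}^*,
\]
where the subscript on the left exchanges the last two legs. For $a=j_B(b)$ this follows from \eqref{eq:cov} and the coaction identity, and for $a=j_G(k)$ it is clear. Taking $a=\varsigma(f)\otimes1$ gives $\delta(\varsigma(f))=\varsigma(f)\otimes1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Landstad}]
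By Theorem~\ref{thm:untwisted} and Lemma~\ref{lem:central}, twisted coactions are classified by triples $(A,z,\mu)$. Here $A$ is a weak $G\rtimes G$-algebra, $z$ is as in the lemma, and $\mu$ is $G$-admissible. The twisted crossed product $C$ is the fibre of the $C_0(X)$-algebra $A$ at $x_0$.

By Echterhoff's theorem \cite{Ech}, the map $a\mapsto(s\mapsto p(\alpha_{s^{-1}}(a)))$ is an equivariant isomorphism $A\cong\Ind_H^GC$. It sends $z(f)$ to $s\mapsto f(sH)1$ and $j_G(k)$ to $s\mapsto\phi(k(\cdot\,s^{-1}))$. For any weak $G\rtimes H$-algebra $C$, these two formulas make $\Ind_H^GC$ a pair $(A,z)$ with fibre $C$ (compare \cite[Remark~3.12]{BE3}). So the pairs $(A,z)$ correspond to the weak $G\rtimes H$-algebras.

Green's Morita equivalence between $(\Ind_H^GC)\rtimes G$ and $C\rtimes H$ (see \cite[Chapter~4]{Wil}) takes a representation $\theta_1$ of $C\rtimes H$ to $\Ind_H^G\theta$, where $\theta=\theta_1\circ(p\rtimes H)$. By induction in stages it matches the reduced norms. So it gives a bijection $\mu\leftrightarrow\nu$ of crossed-product norms which preserves $u$ and $r$. For a unitary representation $U$ of $G$ we have $\Ind_H^G(\theta\otimes U|_H)\cong(\Ind_H^G\theta)\otimes U$. Hence $\mu$ is $G$-admissible if and only if $\nu$ is. This proves (ii) and (iii), provided that $\nu$ is the norm described in (i).

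To see this, let $\theta_1$ be faithful on $C\rtimes_\nu H$. Then $\Ind_H^G\theta$ is faithful on $A\rtimes_\mu G=B\otimes\K$. Let $\Theta$ be induced from $\theta$ via $\F^H_u(A)$. By Theorem~\ref{thm:Mansfield}, $\Theta=\pi\rtimes\sigma$ for a covariant pair of $(B,\delta)$. By \eqref{eq:factor}, $\Psi_{\pi,\sigma}$ is the representation of $\E$ induced from $\theta$. In particular, $\pi$ is faithful.

By \eqref{eq:induced}, the multiplier $z(f)$ acts in this representation as multiplication by $f(sH)$, and so does $f\in C_0(X)$. This says that $(\pi\circ\varsigma)^\sim=\tilde\sigma$. Hence $\sigma=\pi\circ\varsigma$, and the image of $\Theta$ is $\pi(B)\cong B$.

On the other hand, the map $x\otimes\zeta\mapsto p(x)\otimes\zeta$ identifies the space of $\Theta$ with the space induced from $\theta_1$ via $\F^H_\nu(C)$. It carries the operators coming from rank-one operators on $\F_c(A)$ onto those coming from $\F_c(C)$. So the image of $\Theta$ is also a faithful copy of $C^H_\nu$. By \eqref{eq:l}, the resulting isomorphism $B\cong C^H_\nu$ acts as stated in (i). Finally, this isomorphism determines $C^H_\nu$ as a quotient of $C^H_u$, so $\nu$ is unique by the Rieffel correspondence.
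\end{proof}

\end{document}
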